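\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Invariant Measures for Loop Groups and Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the bi-invariant measures on the formal completion of a loop
group are explicit product measures in root subgroup coordinates. We also
show that almost every loop is determined, up to a constant in the maximal
torus, by either of its unipotent factors. Both statements were conjectured
by Pickrell.
\end{abstract}
\maketitle

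\setcounter{section}{-1}

\section{Introduction}

This paper computes the Haar measure of a loop group in root subgroup
coordinates. For $SU(2)$ the results are Theorems \ref{A} and \ref{B}. We
prove them for every simply connected compact Lie group $\dot K$ with simple
Lie algebra.

Let $\dot G$ be the complexification of $\dot K$. The polynomial loop group
$L_{fin}\dot K$ acts from both sides on a formal completion $\mathbf L\dot G$
of the complex loop group. A generic point of the completion is a triangular
product $g=lmau$, in which $l$ and $u$ are formal series in $z^{-1}$ and $z$.
Pickrell \cite{Pi1} proved that $\mathbf L\dot G$ carries a bi-invariant
probability measure, and more generally an invariant measure of level $\ell$
(see Section \ref{measures}) for each integer $\ell\ge0$. These are weak
limit points of measures of Wiener type, so the construction gives no formula
for them.

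Pickrell and Pittman-Polletta \cite{PP} showed that a smooth unitary loop
with a triangular factorization can be written as $k_1^*e^{\chi}k_2$, where
$e^\chi$ is a loop in the maximal torus and $k_1,k_2$ are infinite products
over root subgroups. For $SU(2)$, with $a(\zeta)=(1+|\zeta|^2)^{-1/2}$, the
partial products are
\begin{align*}
k_1^{(n)}&=a(\eta_n)\begin{pmatrix}1&-\bar\eta_nz^n\\ \eta_nz^{-n}&1\end{pmatrix}
\cdots a(\eta_0)\begin{pmatrix}1&-\bar\eta_0\\ \eta_0&1\end{pmatrix},\\
k_2^{(n)}&=a(\zeta_n)\begin{pmatrix}1&\zeta_nz^{-n}\\-\bar\zeta_nz^n&1\end{pmatrix}
\cdots a(\zeta_1)\begin{pmatrix}1&\zeta_1z^{-1}\\-\bar\zeta_1z&1\end{pmatrix}.
\end{align*}
The parameters $\eta,\zeta$ make sense for a formal loop. They are the unique
sequences for which each $g^{(n)}=k_1^{(n)}g\,(k_2^{(n)})^{-1}$ has a
triangular factorization with $l_{21}=O(z^{-n-1})$ and $u_{21}=O(z^{n+1})$.

\begin{theorem}\label{A}
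Let $\mu$ be an invariant measure of level $\ell\ge0$ for $SU(2)$, and put
$\kappa=\ell+2$.

(a) Almost surely $a(g^{(n)})\to1$, and there are $\chi_k\in\C$ such that,
coefficientwise,
$$\log u(g^{(n)})_{22}\to-\sum_{k\ge1}\chi_kz^k,\qquad
\log l(g^{(n)})_{11}\to-\sum_{k\ge1}\bar\chi_kz^{-k}.$$

(b) The joint distribution of $(\eta,m,\chi,\zeta)$ is
$$\prod_{i\ge0}\frac{(\kappa i+1)\,d^2\eta_i}{\pi(1+|\eta_i|^2)^{\kappa i+2}}
\;dm\;\prod_{k\ge1}\frac{2\kappa k}{\pi}e^{-2\kappa k|\chi_k|^2}d^2\chi_k\;
\prod_{j\ge1}\frac{(\kappa j-1)\,d^2\zeta_j}{\pi(1+|\zeta_j|^2)^{\kappa j}}.$$

(c) The map $g\mapsto(\eta,m,\chi,\zeta)$ is injective off a null set.
\end{theorem}

A smooth unitary loop is determined by $m$ and $u$. On the completion there
is no notion of unitarity, and $l$, $ma$, $u$ are free variables. The second
theorem says that the measure restores the missing constraint.

\begin{theorem}\label{B}
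For $\mu$ as above, off a null set, $m^{-1}g$ is a function of $u$ and
$gm^{-1}$ is a function of $l$.
\end{theorem}

The general form of Theorem \ref{A} is the second of the two main conjectures
in \cite{Pi2}. The general form of Theorem \ref{B} is the untwisted affine
case of Conjecture (0.1.6) in \cite{Pi1}; it is an analogue of uniqueness in
random conformal welding. We also invert the coordinate map explicitly
(Theorem \ref{inverse}), so that the product formula determines $\mu$. The
inverse uses an energy cutoff, and we do not claim that the uncut finite
products converge. The proofs apply to any invariant measure of real level
$\ell\ge0$; for existence we rely on \cite{Pi1}.

For the flag manifold of a compact group the product formula is due to Lu
\cite{Lu}. Related independence theorems are known for Verblunsky
coefficients of multiplicative chaos \cite{CN} and for string parameters of
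Brownian motion in type $A_1^{(1)}$ \cite{BD}. Our intertwining relation
(\ref{burke}) is modelled on the Brownian versions of Burke's theorem in
\cite{OY} and \cite{Ch}. At positive level, Baverez \cite{Ba} constructs and
characterizes a one-sided measure on holomorphic one-forms. Lemma
\ref{onesided} is a uniqueness statement of the same kind.

Section \ref{notation} fixes notation. Sections \ref{alcoves} and
\ref{diagonal} treat $\eta$, $\zeta$ and $a$. Section \ref{second} derives
identities from the Casimir operator. They are used in Section \ref{main} to
find the distribution of $\chi$ and to deal with the main difficulty, which
is to show that no randomness remains after all the root subgroup factors
have been removed. Section \ref{welding} proves the general form of Theorem
\ref{B}, and Section \ref{examples} gives examples.

\section{Notation and Background}\label{notation}

\subsection{Affine Roots}

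We mostly follow \cite{PP}; general references are \cite{K} and \cite{PS}.
Write $\dot{\mathfrak k}=\{X\in\dot{\mathfrak g}:X^*=-X\}$, and fix a
triangular decomposition of $\dot{\mathfrak g}$ compatible with $*$, with
Cartan subgroup $\dot H=\dot T\dot A$. The invariant form gives long roots
squared length $2$ and identifies $\dot{\mathfrak h}$ with its dual. Let
$H_1,\dots,H_r$ be an orthonormal basis of $\dot{\mathfrak h}_{\mathbb R}$,
let $\dot\rho$ be half the sum of the positive roots, and let $\check h$ be
the dual Coxeter number.

An element $\alpha=\dot\alpha+k\delta$ of the affine root lattice has degree
$k$, and we regard it as the function $\alpha(x)=\dot\alpha(x)+k$ on
$\dot{\mathfrak h}_{\mathbb R}$. The positive roots are those which are
positive on the fundamental alcove $C_0$, and the simple ones are
$\alpha_0,\dots,\alpha_r$. Choose unit root vectors
$E_\alpha=E_{\dot\alpha}z^k$ with $E_\alpha^*=E_{-\alpha}$. In sums over
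roots, $k\delta$ is counted $r$ times, with root vectors $H_iz^k$.

A positive real root $\tau$ has a coroot $h_\tau$, with projection
$\dot h_\tau\in\dot{\mathfrak h}$, and a root homomorphism $i_\tau$ with
standard generators $e_\tau$ and $f_\tau=e_\tau^*$. Put
\begin{equation}\label{ktau}
k_\tau(\zeta)=e^{\zeta f_\tau}a(\zeta)^{h_\tau}e^{-\bar\zeta e_\tau}\in i_\tau(SU(2)).
\end{equation}
Let $\Lambda_0,\dots,\Lambda_r$ be the fundamental weights and $\rho$ their
sum. Given $\ell\ge0$, set
$$\kappa=\ell+\check h,\qquad\lambda=\rho+\ell\Lambda_0,\qquad\text{so that}\quad
\ip\lambda\alpha=\kappa\deg\alpha+\ip{\dot\rho}{\dot\alpha}.$$
Define probability measures on $\C$ by
\begin{equation}\label{Ptau}
d\mathbb P_\tau(\zeta)=\frac{\lambda(h_\tau)}{\pi}
\frac{d^2\zeta}{(1+|\zeta|^2)^{1+\lambda(h_\tau)}};\qquad
\int a(\zeta)^{2\nu(\dot h_\tau)}d\mathbb P_\tau=\frac{\ip\lambda\tau}{\ip{\lambda+\nu}\tau}.
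\end{equation}
The last formula holds for $\nu\in\dot{\mathfrak h}^*$ with
$\operatorname{Re}\ip{\lambda+\nu}\tau>0$.

\subsection{The Formal Completion and Invariant Measures}\label{measures}

The formal completion is
$$\mathbf L\dot G=\dot G(\C((z^{-1})))\times_{\dot G(\C[z,z^{-1}])}\dot G(\C((z))).$$
Let $N^\pm\subset\dot G(\C[[z^{\pm1}]])$ consist of the series with constant
term in $\dot N^\pm$. The top stratum $\Sigma\cong N^-\times\dot H\times N^+$
consists of the points $g=ldu$, where $d=ma\in\dot T\dot A$. A regular
function on $\Sigma$ is a polynomial in the coefficients of $l$ and $u$ and
the characters of $d$. It has weight $\beta$ if
$P(tg(sz)t^{-1})=t^{\dot\beta}s^{\deg\beta}P(g)$ for $t\in\dot H$ and
$s\in\C^*$.

Let $(\pi,V(\Lambda))$ be an integrable highest weight module with unit
highest weight vector $v_\Lambda$. Its matrix coefficients are defined on
lifts $\tilde g$ of $g$ to the central extension. Put
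$\sigma_\Lambda=\ip{\pi(\cdot)v_\Lambda}{v_\Lambda}$ and
$\sigma_0=\sigma_{\Lambda_0}$. Then
$$\varpi(g)=\pi(\tilde g)/\sigma_\Lambda(\tilde g)$$
does not depend on the lift. Its matrix coefficients, as $\Lambda$ varies,
and the characters of $d$ generate the regular functions. Elements of
$L_{fin}\dot K$ are always given unitary lifts, so the ratio in the next
definition is unambiguous.

\begin{definition}
An invariant measure of level $\ell$ is a probability measure $\mu$, carried
by $\Sigma$, such that for all $k,k'\in L_{fin}\dot K$ and Borel $F\ge0$,
$$\int F\,d\mu=\int F(kgk')\left|\frac{\sigma_0(kgk')}{\sigma_0(g)}\right|^{2\ell}d\mu(g).$$
\end{definition}

Every quasi-invariant measure is carried by $\Sigma$, because each lower
Birkhoff stratum meets the right orbits of some $i_{\alpha_i}(SU(2))$ in null
sets. The bundle-valued measures of \cite{Pi1}, multiplied by
$|\sigma_0|^{2\ell}$ and normalized, satisfy the definition.

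From now on $\mu$ is an invariant measure of level $\ell\ge0$, and $\E$ is
its expectation. The map $g\mapsto g^*$ takes $\mu$ to another such measure,
so every statement about the right action has a mirror image.

\subsection{Integration by Parts}

For $X\in L_{fin}\dot{\mathfrak g}$, let $R_X$ and $L_X$ be the holomorphic
vector fields on $\Sigma$ given by infinitesimal right and left translation.
Bars denote conjugate operators. Put
$$\nabla_X=R_X+\ell(R_X\log\sigma_0),\qquad\nabla'_X=L_X+\ell(L_X\log\sigma_0).$$
We abbreviate $E_\alpha$ to $\alpha$ in subscripts. For $\alpha>0$ we have
$\nabla_\alpha=R_\alpha$ and $\nabla'_{-\alpha}=L_{-\alpha}$. Let $\mathsf D$
be the holomorphic vector field generating $g(z)\mapsto g(e^tz)$.

Call $F$ \emph{admissible} if $F=\theta(y_1,\dots,y_s)$, where
$\theta\in C_c^\infty(\mathbb R^s)$ and the $y_j$ are smooth semialgebraic
functions of finitely many coefficients of $l,d,u$.

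\begin{lemma}\label{ward}
If $F$ is admissible, then $(\nabla_X-\bar\nabla_{X^*})F$ is integrable and
has mean zero. The same holds for $\nabla'$.
\end{lemma}

\begin{proof}
The $\dot K$-conjugates of the elements $ce_\tau-\bar cf_\tau$, $|c|=1$, span
$L_{fin}\dot{\mathfrak k}$, so we may take $X$ to be one of them.

For almost every $g$ the circle $ge^{tX}$ stays in $\Sigma$. Indeed,
$\sigma_0$ is $\dot K$-bi-invariant, and its zeros on an orbit of
$i_\tau(SU(2))$ through $\Sigma$ lie over finitely many points of
$\mathbb P^1$. Thus almost every circle avoids them. The remaining condition
is that the constant Riemann--Hilbert factor lie in the open cell of
$\dot G$. The complement of that cell has real codimension two, so the
condition holds along almost every left $\dot K$-translate of the circle.

The conditional density of $\mu$ on the circle is
$w(t)=c|\sigma_0(ge^{tX})|^{2\ell}$. This is a normalized nonnegative power
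of a trigonometric polynomial of bounded degree, so by compactness it is
bounded uniformly in $g$. In a semialgebraic family the number of intervals
of monotonicity is bounded; this applies to $|\sigma_0(ge^{tX})|^2$ and to
$y_j(ge^{tX})$. Hence $w$ and $F(ge^{tX})$ have uniformly bounded variation.
This gives integrability, and the mean vanishes because $\int(Fw)'\,dt=0$.
\end{proof}

We also need the identity
\begin{equation}\label{casimir}
\sum_{\alpha>0}\nabla_{-\alpha}R_\alpha+\tfrac12\sum_iR_{H_i}^2+R_{\dot\rho}-\kappa\mathsf D
=\sum_{\alpha>0}\nabla'_\alpha L_{-\alpha}+\tfrac12\sum_iL_{H_i}^2+L_{\dot\rho}.
\end{equation}
The sums are finite on a function of finitely many coefficients. After
multiplying functions by $\sigma_0^\ell$, (\ref{casimir}) says that the
Casimir operator \cite[Chapter 2]{K} acts in the same way from the right and
from the left on the central extension. This is true on matrix coefficients
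of the $V(\Lambda)$, where the Casimir operator is a scalar. These span an
algebra which contains local coordinates, so the two differential operators
agree.

\section{Alcoves and Partial Factorizations}\label{alcoves}

\subsection{Removing Finitely Many Factors}

For $x$ in an open alcove put
$$\Phi(x)=\{\alpha:\alpha(x)>0\},\qquad I(x)=\{\alpha>0:\alpha(x)<0\}.$$
The positive system $\Phi(x)$ defines an algebra $\mathfrak n(x)$ and a Weyl
conjugate $N(x)$ of $N^+$. With $N_x^\pm=N(x)\cap N^\pm$ we have
$N(x)=N_x^-N_x^+$, and the roots of $N_x^-$ are $-I(x)$. Put
$$\Sigma_x=N^-\dot HN_x^+=N^-\dot HN(x).$$

A minimal gallery from $C_0$ to the alcove of $x$ is the same thing as a
finite reduced sequence in the sense of \cite{PP}. It lists $I(x)$ as
$\tau_1,\dots,\tau_n$, in the order in which the walls are crossed. Put
$$k^{(j)}=k_{\tau_j}(\zeta_j)\cdots k_{\tau_1}(\zeta_1),\qquad k(\zeta)=k^{(n)}.$$

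\begin{lemma}\label{algebra}
(a) The map $(g',\zeta)\mapsto g=g'k(\zeta)$ is a bijection
$\Sigma_x\times\C^n\to\Sigma$, and
$$l(g)\in l(g')N_x^-,\qquad
\sigma_\Lambda(g)=\sigma_\Lambda(g')\prod a(\zeta_j)^{\Lambda(h_{\tau_j})},\qquad
d(g)=d(g')\prod a(\zeta_j)^{\dot h_{\tau_j}}.$$

(b) We have $N_x^+u(g)=N_x^+u(k(\zeta))$. This coset defines a semialgebraic
diffeomorphism $\C^n\to N_x^+\backslash N^+$, under which the invariant
volume is a multiple of $\prod_ja(k^{(j-1)})^{-2\dot\tau_j}d^2\zeta_j$.
\end{lemma}

\begin{proof}
Let $x_j$ lie in the $j$th alcove. Since $\tau=\tau_j$ is simple in
$\Phi(x_{j-1})$, we have $N^+_{x_{j-1}}=N^+_{x_j}\exp(\C e_\tau)$. The first
factor in (\ref{ktau}) lies in $N(x_j)$. This group preserves $\Sigma_{x_j}$,
where it fixes $\sigma_\Lambda$ and changes $l$ only by $N^-_{x_j}$. The
second factor is diagonal, and the third supplies the $e_\tau$ coordinate of
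$u$. This proves (a) by induction.

Taking $g'=1$ shows that $l(k)\in N_x^-$, where $k=k(\zeta)$. Factoring
$u(g')l(k)$ in $N(x)$, we get
\begin{equation}\label{exchange}
u(g')k=y\,a(k)\,u(g),\qquad y\in N_x^-,\quad u(g)\in N_x^+u(k).
\end{equation}
Conversely $u(g)\in N_x^+u(k)$ implies $gk^{-1}\in\Sigma_x$. By (a), the map
in (b) is therefore bijective. The $e_{\tau_j}$ coordinate is a character of
$N(x_{j-1})$ which is trivial on $N^-_{x_{j-1}}$. Its value at
$u(k^{(j)})u(k^{(j-1)})^{-1}\in N^+_{x_{j-1}}$ is thus
$-\bar\zeta_ja(k^{(j-1)})^{-\dot\tau_j}$. So the map is triangular, with the
stated Jacobian.
\end{proof}

We write $g_x$ for $g'$. By the proof of \cite[Theorem 3.1]{PP},
$\zeta\mapsto l(k(\zeta))$ is a bijection onto $N_x^-$. A unitary polynomial
loop is determined by $l$ and $m$. Hence the set of all $k(\zeta)$, and with
it $g_x$, does not depend on the gallery.

\begin{theorem}\label{peel}
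Under $\mu$, the variables $g_x,\zeta_1,\dots,\zeta_n$ are independent, and
$\zeta_j$ has distribution $\mathbb P_{\tau_j}$.
\end{theorem}

\begin{proof}
Let $p=(p^1,\dots,p^{2n})$ be real polynomial coordinates on
$N_x^+\backslash N^+$ in which the invariant volume is Lebesgue measure.
Write $g=g'k(p)$, and put $Y_i=k^{-1}\partial_ik$ and
$Z_i=(\partial_ik)k^{-1}$. At fixed $g'$, the vector field $\partial_i$ is
the right derivative along $Y_i(p)\in L_{fin}\dot{\mathfrak k}$. Expand
$Y_i(p)$ in a fixed basis and apply Lemma \ref{ward} to each term. For
admissible $F$ with compact support in $p$ this gives
\begin{equation}\label{div}
\E\Big[\partial_iF+F\Big(2\ell\,\partial_i\log|\sigma_0(k)|+\sum_jdp^j_g(\partial_jY_i)\Big)\Big]=0.
\end{equation}
Here $dp_g(Z)$ is the derivative of $p$ at $g$ under right translation by $Z$.

Let $\pr$ be the projection of $\dot{\mathfrak g}((z))$ onto its quotient by
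$\mathfrak n^-+\dot{\mathfrak h}+\mathfrak n(x)$. The quotient is
$\mathfrak n^+/\mathfrak n^+_x$, and $dp_g(Z)$ is the image of
$\pr\Ad(u(g))Z$ under a volume preserving map. The element $y\,a(k)$ in
(\ref{exchange}) acts on the quotient with real determinant
$J(p)=\prod_ja(k)^{2\dot\tau_j}$. Consequently
$$dp_g(\Ad(k^{-1})Z)=T\,\pr\Ad(u(g'))Z,\qquad\det T=J(p)^{-1}.$$
Let $S$ be the matrix with columns $\pr\Ad(u(g'))Z_j$. Taking $Z=Z_j$ shows
that $T=S^{-1}$. Since $\Ad(k)\partial_jY_i=\partial_iZ_j$, we obtain
$$\sum_jdp^j_g(\partial_jY_i)=\operatorname{tr}(S^{-1}\partial_iS)=\partial_i\log J,$$
which does not depend on $g'$. Now take $F=F_1(g')F_2(p)$ in (\ref{div}). It
follows that $p$ is independent of $g'$, with density proportional to
$|\sigma_0(k)|^{2\ell}J$.

By Lemma \ref{algebra}, the exponent of $a(\zeta_i)^2$ in the density of
$\zeta$ is $(\ell\Lambda_0+\tau_1+\dots+\tau_i)(h_{\tau_i})$. Let $w$ be the
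Weyl group element with inversions $\tau_1,\dots,\tau_i$. Then
$\tau_1+\dots+\tau_i=\rho-w^{-1}\rho$, and $-w\tau_i$ is simple. So the
exponent is $\lambda(h_{\tau_i})+1$.
\end{proof}

\subsection{Chambers}

For any Weyl chamber $C$ of $\dot{\mathfrak g}$, let $I_C$ be the set of
positive real roots $\tau$ with $\dot\tau<0$ on $C$. The positive real roots
are the disjoint union of $I_C$ and $I_{-C}$. We always assume that
$I(x)\subset I_C$ and $I(x')\subset I_{-C}$.

Apply Lemma \ref{algebra} to $(g,x)$ and to $(g^*,x')$. This gives products
$k_2=k(\zeta)$ and $k_1=k(\eta)$, with roots $\tau_j$ and $\tau'_j$
respectively. Since $(N_x^-)^*\subset N^+_{x'}$, removing $k_2$ does not
change $\eta$, and similarly removing $k_1$ does not change $\zeta$. Thus
$$g=k_1^*\,g^\circ k_2,\qquad g^\circ\in\Sigma_{x',x}:=\Sigma_{x'}^*\cap\Sigma_x.$$
By Theorem \ref{peel} and its mirror image, $g^\circ$ and all the
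$\eta_i,\zeta_j$ are independent.

An infinite minimal gallery \emph{tends to infinity in $C$} if its walls
exhaust $I_C$. Two such galleries, for $C$ and for $-C$, define infinite
sequences $\zeta$ and $\eta$. We write
$g=(k_1^{(n)})^*g^{(n)}k_2^{(n)}$ after $n$ steps on each side. When $C$ is
the positive chamber, the reduced sequences of \cite[Theorem 2.1]{PP} are
examples; we do not need periodicity.

For estimates we use the points
\begin{equation}\label{xn}
x_n=x_0+n\check\rho_C.
\end{equation}
Here $x_0\in C$ lies in an open alcove, and each simple root of $C$ has value
$1$ at $\check\rho_C$. The sets $I(\pm x_n)$ increase to $I_{\pm C}$, so
there are galleries through the points $x_n$ and through the points $-x_n$.

\subsection{Gauss Decomposition}

Let $\dot N_C$ be the unipotent group of the roots positive on $C$, and put
$N_C^\pm=N^\pm\cap\dot N_C(\C[[z^{\pm1}]])$. Each $g\in\Sigma$ is uniquely
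$$g=b_1n_1n_2b_2,\qquad b_1=v_1e^{\psi_-}d,\qquad b_2=e^{\psi_+}v_2,$$
where $n_1\in N_C^-$, $n_2\in N_C^+$, $v_1\in N^-_{-C}$, $v_2\in N^+_{-C}$
and $\psi_\pm\in z^{\pm1}\dot{\mathfrak h}[[z^{\pm1}]]$.

Fix a simple root $\gamma$ of $C$. The coefficient $[n]$ of $E_\gamma$ in
$\log n$ is an additive character of $\dot N_C$. Put
$$M=[n_1]+[n_2]=\sum_{j\in\mathbb Z}M_jz^j.$$
Then $M_j$ is a regular function of weight $\gamma+j\delta$, invariant under
left translation by $\dot H$. Passing from $(g,C,\gamma)$ to
$(g^*,-C,-\gamma)$ replaces $\psi_+$ by $\psi_-^*$ and $M_j$ by
$\overline{d^\gamma M_{-j}}$.

\begin{lemma}\label{cocycle}
Suppose that $y\in\dot G(\C((z)))$, that $g,gy\in\Sigma$, and that
$l(gy)\in l(g)N_C^-$. Put $c=d(g)^{-1}d(gy)$. Then for some
$n\in\dot N_C(\C((z)))$,
$$b_1(gy)=b_1(g)c,\qquad b_2(g)y=n\,c\,b_2(gy),\qquad M(gy)=c^{-\gamma}(M(g)+[n]).$$
\end{lemma}

\begin{proof}
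We have $u(g)y=y_-c\,u(gy)$ with $y_-\in N_C^-$ polynomial. Hence
$n_1(gy)=c^{-1}n_1(g)y_-c$, and we can take
$n=n_2(g)^{-1}y_-\,c\,n_2(gy)c^{-1}$.
\end{proof}

The middle formula is a Gauss decomposition over the field $\C((z))$. So $n$,
$c$ and $b_2(gy)$ depend only on $b_2(g)$ and $y$, while
$\psi_+(gy)-\psi_+(g)$ depends only on $v_2(g)$ and $y$.

The lemma applies when $g\in\Sigma_x$ and either $y=k(\zeta)$ or $y\in N(x)$.
In particular, on $\Sigma_x$,
\begin{equation}\label{RM}
R_\alpha M=\ip{\Ad(b_2)E_\alpha}{E_{-\gamma}},\qquad\alpha\in\Phi(x),
\end{equation}
where the pairing is pointwise in $z$. If $\tau$ is the last wall of a
gallery ending at $x$, then $\exp(\C e_\tau)\subset N^+_{-C}$. So for
$g'\in\Sigma_x$,
\begin{equation}\label{step}
\psi_+(g'k_\tau(\zeta))=\psi_+(g'e^{\zeta f_\tau}),\qquad
M(g'k_\tau(\zeta))=a(\zeta)^{-\gamma(\dot h_\tau)}M(g'e^{\zeta f_\tau}).
\end{equation}
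The coefficients of $\psi_+(g'e^{\zeta f_\tau})$ and $M(g'e^{\zeta f_\tau})$
are holomorphic polynomials in $\zeta$.

\section{The Diagonal Factor}\label{diagonal}

Fix galleries tending to infinity in $C$ and $-C$. In this section
$\zeta_\tau$ denotes the coordinate attached to the positive real root
$\tau$, whether it is one of the $\zeta_j$ or one of the $\eta_i$.

\begin{theorem}\label{diag}
Almost surely
$\displaystyle\log a(g)=\lim_{n\to\infty}\sum_{\deg\tau\le n}\log a(\zeta_\tau)\,\dot h_\tau$.
\end{theorem}

\begin{proof}
The terms are $-\mathcal E_\tau\dot\tau/(2\ip\lambda\tau)$, where the
$\mathcal E_\tau$ are independent exponential variables of mean one. Pairing
$k\delta+\dot\alpha$ with $k\delta-\dot\alpha$, we see that the limit $S$
exists almost surely and in $L^2$. For imaginary $\nu$, (\ref{Ptau}) gives
$$\E\,e^{2\nu(S)}=\mathbf c(\nu):=\prod_{\dot\alpha>0}
\frac{\sin(\pi\ip{\dot\rho}{\dot\alpha}/\kappa)}{\sin(\pi\ip{\dot\rho+\nu}{\dot\alpha}/\kappa)}.$$
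The difference $\xi=\log a(g)-S$ is a function of $g^{(n)}$ for every $n$, so
it is independent of $S$. Put $W(\nu)=\E\,e^{2\nu(\xi)}$. We will show that
$W$ is invariant under the affine reflections
$$r_i\cdot\nu=\nu-s\dot\alpha_i,\qquad s=(\lambda+\nu)(h_{\alpha_i}),\qquad0\le i\le r.$$

The Levi decompositions of the minimal parabolic subgroups attached to
$\alpha_i$ give
\begin{equation}\label{levi}
g=l'\,t\,i_{\alpha_i}(A)\,u',\qquad t\in\exp(\ker\dot\alpha_i),\quad A\in SL(2,\C).
\end{equation}
Here $l'$ and $u'$ lie in the unipotent radicals, and $A$ is determined up to
sign. Let $g'$ be obtained by removing the single factor $k_{\alpha_i}$ from
the right of $g$. Then $a(g')=|t|\,\|A_1\|^{\dot h_{\alpha_i}}$, where $A_1$
is the first row of $A$ and $|t|$ is the $\dot A$ part of $t$.

On a two-sided orbit of $i_{\alpha_i}(SU(2))$ the conditional measure is
proportional to $|(kAk')_{11}|^{2\lambda(h_{\alpha_i})-2}dk\,dk'$. Up to a
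factor independent of $\nu$, the conditional expectation of $a(g')^{2\nu}$ is
therefore
$$|t|^{2\nu}\int_{SU(2)}\|(kA)_1\|^{2s-2}dk
=|t|^{2\nu}\frac{\varrho^s-\varrho^{-s}}{s(\varrho-\varrho^{-1})}.$$
Here $\varrho^{\pm1}$ are the eigenvalues of $AA^*$, and we used that
$\|(kA)_1\|^2$ is uniformly distributed between them. The quotient is even in
$s$. So for imaginary $\nu$,
$$\E\,a(g')^{2r_i\cdot\nu}=\E\,a(g')^{2\nu},$$
and the case $\nu=0$ shows that the left side converges absolutely.

By Theorem \ref{peel} and a comparison of characteristic functions,
$\log a(g')$ is distributed as $\xi+S'$, where $S'$ is $S$ without the
$\alpha_i$ term. The formula
$\E\,e^{2\nu(S')}=s\,\mathbf c(\nu)/\lambda(h_{\alpha_i})$ is valid both at
imaginary $\nu$ and at $r_i\cdot\nu$, because $r_i$ permutes the remaining
positive roots. Its value is nonzero, and it is the same at the two points,
since both $s$ and $\mathbf c$ change sign. Thus $W(r_i\cdot\nu)=W(\nu)$ for
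imaginary $\nu$, with absolute convergence.

This is an equality between Fourier transforms of two finite measures: the
distribution of $\xi$, and an exponential tilt of its reflection. The
measures are therefore equal, and so $W(r_i\cdot\nu)=W(\nu)\in(0,\infty]$ for
all real $\nu$. The $r_i$ generate a group containing translation by
$\kappa y$ for every coroot $y$. Hence
$\E\cosh(2\kappa\ip y\xi)=W(0)=1$, and $\xi=0$.
\end{proof}

\section{Second Order Identities}\label{second}

On $\Sigma_{x',x}$ consider the operator
\begin{multline*}
\mathcal A=\mathcal A_{x',x}=\sum_{\alpha\in\Phi(x)}R_\alpha\bar R_\alpha
-\sum_{\alpha\in\Phi(x')}L_{-\alpha}\bar L_{-\alpha}\\
+\tfrac12\sum_i(R_{H_i}^2-L_{H_i}^2)+R_{\dot\rho}-L_{\dot\rho}-\kappa\mathsf D.
\end{multline*}
We allow $x'\in C_0$, in which case $\Sigma_{x',x}=\Sigma_x$ and
$g^\circ=g_x$.

All the vector fields here are tangent to $\Sigma_{x',x}$, and on this set
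the root vector fields annihilate $d$ and $\sigma_\Lambda$. The algebras
$\mathfrak n(x)$ and $\mathfrak n(x')$ act locally finitely on $V(\Lambda)$.
So any finite set of regular functions lies in a finite dimensional space
which is stable under these vector fields.

Let $y=(y_1,\dots,y_s)$ be a basis of such a space, made of eigenvectors for
the left and right actions of $\dot H$. A \emph{test function} is a
$\dot T$-bi-invariant function $\theta(y)$ with $\theta\in C_c^\infty$.
Examples are the cutoffs $\theta_\epsilon=\theta_0(\epsilon|y|^2)$, where
$\theta_0=1$ near $0$. Since the vector fields are linear in $y$, the first
and second derivatives of $\theta_\epsilon$ along them are uniformly bounded
and tend to zero pointwise as $\epsilon\to0$.

Let $\partial^+_{k,i}$ and $\partial^-_{k,i}$ be the holomorphic derivatives
along $u\mapsto e^{tH_iz^k}u$ and $l\mapsto le^{tH_iz^{-k}}$. They translate
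$\psi_+$ and $\psi_-$.

\begin{proposition}\label{stationary}
(a) If $F$ is a test function on $\Sigma_{x',x}$, then
$\E\,\mathcal AF(g^\circ)=0$.

(b) Let $F$ be a test function on $\Sigma_x$ which depends only on $b_2$, and
let $G$ be an admissible function which depends only on $lN_C^-$. If the
derivatives on the right are bounded, then
$$\E[G(g)\,\mathcal AF(g_x)]=\sum_{k,i}\E[\partial^-_{k,i}G(g)\,\partial^+_{k,i}F(g_x)].$$
\end{proposition}

\begin{proof}
First suppose that $x,x'\in C_0$. Here we only assume that $F$ and its
derivatives along the vector fields in $\mathcal A$ are admissible. By Lemma
\ref{ward},
$$\E\,\bar R_\alpha R_\alpha F=\E\,\nabla_{-\alpha}R_\alpha F,\qquad\alpha>0,$$
and similarly on the left. So (a) follows from (\ref{casimir}).

For (b), apply Lemma \ref{ward} to $GR_\alpha F$. The right side of
(\ref{casimir}) annihilates $F$, and $\bar R_\alpha G=0$. Hence
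$\E[G\mathcal AF]=\E\sum_{\alpha>0}R_{-\alpha}G\,R_\alpha F$. Invariance of
the form under $\Ad(u)$ turns this sum into
$\sum_{\beta>0}d^{-\dot\beta}\,\partial^-_\beta G\,\partial^+_\beta F$, where
the derivatives are along $le^{tE_{-\beta}}$ and $e^{tE_\beta}u$. For real
$\beta$ one of the two factors vanishes, according to the sign of $\dot\beta$
on $C$. This gives (b).

Next let $\tau$ be a positive simple root of $\Phi(x)$, and let $\hat x$ lie
across the corresponding wall. For $g'\in\Sigma_{x',\hat x}$ put
$\mathcal IF(g')=\int F(g'k_\tau(\zeta))\,d\mathbb P_\tau(\zeta)$. Suppose
that $F$ is right $\dot T$-invariant and vanishes for large $\zeta$. We claim
that
\begin{equation}\label{burke}
\mathcal I\,\mathcal A_{x',x}F=\mathcal A_{x',\hat x}\,\mathcal IF.
\end{equation}

Several parts of $\mathcal A$ commute with right translation by
$i_\tau(SU(2))$. These are the left derivatives, the $R_H$ with
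$\dot\tau(H)=0$, the vector field
$R_{\dot\rho}-\kappa\mathsf D-\frac12\ip\lambda\tau R_{\dot h_\tau}$, and the
sum of $R_\alpha\bar R_\alpha$ over $\Phi(x)\setminus\{\tau\}$. For the last
one, note that $SU(2)$ acts unitarily on the span of these root vectors.

After dividing by $|\dot\tau|^2/2$, what remains is an identity for the
function $\varphi(A)=F(g'i_\tau(A))$ on $SL(2,\C)$. With $b=\lambda(h_\tau)$
and $dw=|k_{11}|^{2b-2}dk$, it reads
$$\int_{SU(2)}(R_e\bar R_e+\tfrac14R_h^2+\tfrac b2R_h)\varphi\,dw
=\int_{SU(2)}(L_f\bar L_f+\tfrac14L_h^2+\tfrac b2L_h)\varphi\,dw.$$
Integration by parts on $SU(2)$ replaces $\bar R_e$ by
$k_{11}^{1-b}R_fk_{11}^{b-1}$ and $\bar L_f$ by
$k_{11}^{1-b}L_ek_{11}^{b-1}$. Up to the same additive constant, each
operator then becomes the Casimir operator $fe+\frac14h^2+\frac12h$,
conjugated by $k_{11}^{b-1}$. This proves (\ref{burke}).

Finally let $F$ be a test function on $\Sigma_{x',x}$. Extend it to $\Sigma$
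by
$$\tilde F(g)=F(g^\circ)\prod\varphi'_i(\eta_i)\prod\varphi_j(\zeta_j),$$
where the extra factors are smooth, radial, compactly supported and of mean
one. For $\alpha>0$, Lemma \ref{algebra} gives
$k(\zeta)e^{tE_\alpha}\in\dot HN(x)k(\zeta_t)$. So $R_\alpha$ acts on
$g^\circ$ through an element of $\dot{\mathfrak h}+\mathfrak n(x)$ which
depends smoothly on $\zeta$. The same holds on the left. Therefore $\tilde F$
and its derivatives are admissible, and the first part of the proof applies
to $\tilde F$.

Now integrate out the coordinates one at a time, using Theorem \ref{peel},
(\ref{burke}) and their mirror images. This gives (a). It also gives (b),
because $G(g)=G(g_x)$, and because $\partial^+_{k,i}$ fixes $\zeta$ and
commutes with $b_2(g)\mapsto b_2(g_x)$, by Lemmas \ref{algebra} and
\ref{cocycle}.
\end{proof}

For a regular function $P$ on $\Sigma_{x',x}$ put
$$q(P)=\sum_{\alpha\in\Phi(x)}|R_\alpha P|^2,\qquad
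q'(P)=\sum_{\alpha\in\Phi(x')}|L_{-\alpha}P|^2.$$
For a weight $\beta$ put $D_\beta=\ip\lambda\beta-\frac12|\dot\beta|^2$.

\begin{lemma}\label{basic}
Let $P$ be regular of weight $\beta$ and invariant under left translation by
$\dot H$. Put $t=|P|^2$. All functions are evaluated at $g^\circ$.

(a) Let $\phi$ be a smooth function of $\log a$. If $\phi$, its gradient,
$\phi q(P)$ and $\phi q'(P)$ are integrable, then
\begin{equation}\label{star}
\E\Big[\phi\,\frac{q(P)-q'(P)}{(1+t)^2}\Big]
=\E\Big[\Big(\ip\lambda\beta\phi+\tfrac12\partial_{\dot\beta}\phi
-\frac{|\dot\beta|^2\phi}{2(1+t)}\Big)\frac t{1+t}\Big].
\end{equation}

(b) If $q'(P)=0$, $q(P)$ is integrable and $D_\beta>0$, then
$D_\beta\,\E|P|^2=\E\,q(P)$. If $\nu$ is real and $a^{2\nu}$ is integrable,
the same holds for the measure weighted by $a^{2\nu}$, with $\lambda+\nu$ in
place of $\lambda$.
\end{lemma}

\begin{proof}
For $T>1$ put $f(t)=\log\frac{1+t}{1+t/T}$ and $\omega=tf'$. Then
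$$\mathcal A(\phi f)=\phi\,(q-q')\,\omega'
-(\ip\lambda\beta\phi+\tfrac12\partial_{\dot\beta}\phi)\,\omega
+\tfrac12|\dot\beta|^2\phi\,t\omega'.$$
The function $f$ is bounded, $|R_\alpha f|\le|R_\alpha P|$, and similarly on
the left. Also $\omega$, $\omega'$ and $t\omega'$ are bounded uniformly in
$T$. Apply Proposition \ref{stationary}(a) to $\phi f\theta_\epsilon$, and
let first $\epsilon\to0$ and then $T\to\infty$. Dominated convergence gives
(a).

Now apply (a) to $\epsilon P$, with $\phi=1$. This gives
$D_\beta\,\E[t/(1+\epsilon^2t)]\le\E\,q(P)$, so $t$ is integrable. Dividing
(\ref{star}) by $\epsilon^2$ and letting $\epsilon\to0$ gives the equality in
(b). For the weighted version take $\phi=a^{2\nu}$.
\end{proof}

\begin{lemma}\label{moments}
Fix $c_0>0$, and let $x=x_n$ be as in (\ref{xn}), with $n$ large. Let $P\ne0$
be a regular function of $b_2$ on $\Sigma_x$, of weight $\beta\ne0$. Suppose
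that $\beta\le n+c_0$ on the alcove of $x$. Then $P(g_x)\in L^2$, and
$$D_\beta\,\E|P|^2=\E\,q(P),\qquad D_\beta\ge\tfrac15\kappa\deg\beta>0.$$
If $\dot\beta\ne0$, then $\deg\beta\ge n$.
\end{lemma}

\begin{proof}
The weight $\beta$ is a sum of positive imaginary roots and roots in
$I_C\setminus I(x)$. So $\beta\ge0$ on the alcove, and $-\dot\beta$ is a sum
of some number $s\ge0$ of simple roots of $C$. Evaluating at $x$ gives
$\deg\beta\ge ns$.

Let $\beta_i$ be the simple roots of $\Phi(x)$, let $a_i$ and $\check a_i$ be
their marks and comarks, and let $p_i$ be the opposite vertices of the
alcove. Then $\beta=\sum\beta(p_i)a_i\beta_i$ and $\sum a_i\dot\beta_i=0$.
Put $B=n+c_0$. For any root $\dot\alpha$ of $\dot{\mathfrak g}$,
$$|\ip{\dot\alpha}{\dot\beta}|
=\Big|\sum_i(\beta(p_i)-\tfrac B2)\,\check a_i\,\dot\alpha(\dot h_{\beta_i})\Big|
\le\tfrac32B\check h,$$
because Cartan integers have absolute value at most $3$ and
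$\sum\check a_i=\check h$. Hence $\frac12|\dot\beta|^2\le\frac34B\check hs$,
and
$$D_\beta\ge(\kappa-\tfrac34\check h-O(1/n))\deg\beta\ge\tfrac15\kappa\deg\beta.$$
By Lemma \ref{cocycle}, each $R_\alpha P$ is again a regular function of
$b_2$, of weight $\beta-\alpha$. The remaining assertions follow from Lemma
\ref{basic}(b), by induction on the height of $\beta$ relative to $\Phi(x)$.
\end{proof}

\section{Generalization of Theorem \ref{A}}\label{main}

Fix a chamber $C$ and galleries tending to infinity in $C$ and $-C$.

\begin{theorem}\label{product}
Let $\mu$ be an invariant measure of level $\ell\ge0$.

(a) The limits $\chi_\pm=\lim\psi_\pm(g^{(n)})$ exist coefficientwise, almost
surely and in $L^2$, and $\chi_-=-\chi_+^*$.

(b) Write $\chi_+=\sum_{k\ge1}\chi_kz^k$. The variables $\eta_i$, $m$,
$\chi_k$, $\zeta_j$ are independent. Their distributions are, respectively,
$\mathbb P_{\tau'_i}$, Haar measure on $\dot T$, the Gaussian measure on
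$\dot{\mathfrak h}$ with density proportional to $e^{-\kappa k|\chi_k|^2}$,
and $\mathbb P_{\tau_j}$.

(c) The map $g\mapsto(\eta,m,\chi_+,\zeta)$ is injective off a null set. It
is therefore an isomorphism from $\mu$ to the product measure in (b).
\end{theorem}

\begin{proof}[Proof of (a) and (b)]
Let $\psi_{k,i}$ be the coefficient of $H_iz^k$ in $\psi_+$. By Lemma
\ref{moments}, $\psi_{k,i}(g_{x_n})\in L^2$ for some $n$. If
$I(x)\supset I(x_n)$, then Theorem \ref{peel}, (\ref{step}) and the mean
value property give
$$\psi_{k,i}(g_x)=\E[\psi_{k,i}(g_{x_n})\mid g_x].$$
This is a reverse martingale indexed by a directed set. It converges in $L^2$
as $I(x)$ increases to $I_C$, and almost surely along each gallery. Removing
factors on the left does not change $b_2$. So $\chi_+$ exists and does not
depend on the gallery. The same holds for $\chi_-$.

We claim that, on $\Sigma_{x_n}$,
\begin{equation}\label{error}
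\sum_{\alpha\in\Phi(x_n)\text{ real}}\E|R_\alpha\psi_{k,i}|^2=O(1/n).
\end{equation}
Consider all iterated derivatives of $\psi_{k,i}$ along roots in $\Phi(x_n)$.
The number of nonzero ones is bounded independently of $n$, since the height
of $k\delta$ is the same for every alcove. Those of weight zero are
constants. These constants are derivatives of the diagonal factor of the
Gauss decomposition of $\dot G$ at the identity, along the corresponding
$E_{\dot\alpha}$ and $H_i$, so they are bounded. By Lemma \ref{moments} all
the iterated derivatives are then bounded in $L^2$. For real $\alpha$, the
weight $\beta$ of $R_\alpha\psi_{k,i}$ has $\dot\beta\ne0$, so
$D_\beta\ge\kappa n/5$. One more application of the lemma gives
(\ref{error}).

Right translation along $H_iz^k$ just translates $\psi_{k,i}$. Let $F_0$ be a
smooth compactly supported function of finitely many coefficients, and let
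$G_0$ be another such function or a constant. Apply Proposition
\ref{stationary}(b) with
$$F=F_0(\psi_+)\theta_\epsilon,\qquad G=G_0(\psi_-(g^\circ)),\qquad
g^\circ\in\Sigma_{-x_n,x_n}.$$
Here the cutoff is built from the regular functions of $b_2$ whose weights
have bounded height; this space is also stable under the
$\partial^+_{k,i}$. Let $\epsilon\to0$ and then $n\to\infty$. By
(\ref{error}),
\begin{multline}\label{OU}
\E\Big[G_0(\chi_-)\sum_{k,i}(\partial^+_{k,i}\bar\partial^+_{k,i}
-\kappa k\chi_{k,i}\partial^+_{k,i})F_0(\chi_+)\Big]\\
=\E\sum_{k,i}\partial^-_{k,i}G_0(\chi_-)\,\partial^+_{k,i}F_0(\chi_+),
\end{multline}
where $\chi_{\pm k,i}$ is the coefficient of $H_iz^{\pm k}$ in $\chi_\pm$.
These coefficients are in $L^2$, so (\ref{OU}) extends to all $F_0,G_0$ with
bounded first and second derivatives.

Take $G_0=1$. The real part of the operator in (\ref{OU}) is an
Ornstein--Uhlenbeck generator, and testing with exponentials shows that
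$\chi_+$ has the Gaussian distribution in (b). By symmetry so does
$\chi_-^*$. Next take $F_0=\chi_{k,i}$ and $G_0=\chi_{-k,i}$. This gives
$\E[\chi_{k,i}\chi_{-k,i}]=-1/(\kappa k)$. Therefore
$\E|\chi_{k,i}+\bar\chi_{-k,i}|^2=0$, which completes (a).

The pair $(m,\chi_+)$ is a function of $g^{(n)}$ for every $n$, so it is
independent of $(\eta,\zeta)$. Right translation by $\dot T$ preserves $\mu$,
fixes $\chi_+$ and translates $m$. Together with Theorem \ref{peel} this
proves (b).
\end{proof}

\begin{proof}[Proof of (c)]
Let $\mathcal F_C$ be the completed $\sigma$-field generated by $b_1(g)$ and
$b_2(g)$. The intersection of the groups $N_x^+$ along the gallery is
$N_C^+\exp(z\dot{\mathfrak h}[[z]])$. So $\zeta$ determines $v_2$, by Lemma
\ref{algebra}. By Lemma \ref{cocycle}, $\psi_+(g)-\chi_+$ is a function of
$v_2$. The mirror statements also hold, and $a$ is given by Theorem
\ref{diag}. Thus $b_1$ and $b_2$ are functions of the coordinates, and it
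suffices to show that $g$ is $\mathcal F_C$-measurable.

The main point is the following claim: \emph{for every chamber $C$ and every
simple root $\gamma$ of $C$, the series $M(g)$ is $\mathcal F_C$-measurable.}
To prove it take $x=x_n$ and $x'=-x_n$, and put
$\vartheta=|\gamma|^2/\kappa$.

\emph{Step 1: an upper bound for $q(M_j)$.} Fix $n_0$ large. By (\ref{Ptau}),
\begin{equation}\label{scale}
\prod_{\tau\in I(x_n)\setminus I(x_{n_0})}\int a(\zeta)^{-2\gamma(\dot h_\tau)}d\mathbb P_\tau
=\prod_\tau\Big(1-\frac{\ip\gamma{\dot\tau}}{\ip\lambda\tau}\Big)^{-1}\asymp n^{-\vartheta}.
\end{equation}
Indeed, $\tau=k\delta-\dot\alpha$ with $\dot\alpha$ positive on $C$ and
$k<\dot\alpha(x_n)$, and the sum of $\ip\gamma{\dot\alpha}$ over these
$\dot\alpha$ is $|\gamma|^2$.

Suppose first that $j$ is large, so that $M_j$ depends only on $u$ and
$D_{\gamma+j\delta}>0$. By (\ref{RM}) and Lemma \ref{moments}, $q(M_j)$ is
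integrable on $\Sigma_{x_n}$ for $n\ge n_0=n_0(j)$. By Lemma \ref{basic}(b),
$$\E\,q(M_j)(g_{x_n})=D_{\gamma+j\delta}\,\E|M_j(g_{x_n})|^2<\infty.$$
By (\ref{step}) and subharmonicity in each $\zeta$, the product
(\ref{scale}) times $\E|M_j(g_{x_n})|^2$ is at most
$\E|M_j(g_{x_{n_0}})|^2$. Hence $\E\,q(M_j)(g_{x_n})=O(n^\vartheta)$.

By (\ref{RM}), $q(M_j)$ depends only on $b_2$, so its value at $g^\circ$ is
the same as at $g_{x_n}$. It is nondecreasing in $j$, because
$R_{\alpha+\delta}M_{j+1}=R_\alpha M_j$. So the bound holds for every
$j\in\mathbb Z$. Together with its mirror image, it says that
\begin{equation}\label{qbound}
\E\,q(M_j)(g^\circ)=O(n^\vartheta),\qquad
\E\big[a(g^\circ)^{2\gamma}q'(M_j)(g^\circ)\big]=O(n^\vartheta).
\end{equation}

\emph{Step 2: $M_j(g^\circ)$ is of smaller order.} The set
$I(x_n)\cup I(-x_n)$ consists of the positive roots with
$\deg\tau<|\dot\tau(x_n)|$. This cutoff is symmetric in $\pm\dot\tau$. So
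Theorem \ref{diag}, for galleries through the points $\pm x_n$, shows that
$\log a(g^\circ)\to0$ in probability.

Apply (\ref{star}) to $P=n^{-\vartheta/2}M_j$, and put $t_n=|P(g^\circ)|^2$.
Let $\phi$ be supported in the unit ball, with $|\phi|\le1$. By
(\ref{qbound}), every term except the one containing $\partial_\gamma\phi$ is
bounded independently of $n$ and $\phi$. Letting $n\to\infty$, we obtain
$$|\partial_\gamma\phi(0)|\,\limsup_{n\to\infty}\E\,\frac{t_n}{1+t_n}\le\text{const},$$
where the constant does not depend on $\phi$. But $\partial_\gamma\phi(0)$ can
be arbitrarily large. So $t_n\to0$ in probability.

\emph{Step 3: proof of the claim.} By Lemma \ref{cocycle} and its mirror
image,
$$M_j(g)-a(k_2)^{-\gamma}M_j(g^\circ)$$
is $\mathcal F_C$-measurable. By (\ref{scale}) the variables
$n^{\vartheta/2}a(k_2)^{-\gamma}$ are tight. By Step 2 the subtracted term
therefore tends to zero in probability. This proves the claim.

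Now let $C'$ be the reflection of $C$ in the wall of $\gamma$. The kernel of
$n\mapsto[n]$ on $N_C^\pm$ is contained in $N^\pm_{C'}$. So $b_1$, $b_2$ and
$M$ determine $d$ and the cosets $lN^-_{C'}$ and $N^+_{C'}u$. By the claim,
$\mathcal F_{C'}\subset\mathcal F_C$. It follows that $\mathcal F_C$ is the
same for all chambers. Finally $N_C^\pm\cap N^\pm_{-C}=1$, so $\mathcal F_C$
and $\mathcal F_{-C}$ together determine $g$.
\end{proof}

We can now identify the inverse of the coordinate map. It is the product
$k_1^*e^\chi k_2$ of \cite{PP}, interpreted as a product of infinite
matrices. Put
$$e^\chi=e^{\chi_-}me^{\chi_+}\in\Sigma,\qquad c_n=\exp\E\log a(g^{(n)}).$$
The constant $c_n$ is explicit by Theorem \ref{diag}; it compensates for any
asymmetry between the two galleries. Let $\Pi_J$ be the orthogonal projection
of $V(\Lambda)$ onto the weights $\Lambda-\beta$ with $\deg\beta\le J$.

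\begin{theorem}\label{inverse}
For each fundamental weight $\Lambda$ and each $v\in V(\Lambda)$,
$$\ip{\pi(u)v}{v_\Lambda}=\lim_{J\to\infty}\lim_{n\to\infty}
\big\langle\varpi(c_ne^\chi)\,\Pi_J\varpi(k_2^{(n)})v,\ \Pi_J\varpi(k_1^{(n)})v_\Lambda\big\rangle$$
in probability. These coefficients determine $u$, and the mirror formula
determines $l$.
\end{theorem}

\begin{proof}
We may assume that $v$ has weight $\Lambda-\beta$. By Lemma \ref{algebra},
the left side is
$$P_v=\big\langle\varpi(g^{(n)})\varpi(k_2^{(n)})v,\ \varpi(k_1^{(n)})v_\Lambda\big\rangle.$$
The level of $\Lambda$ is less than $\check h$. So we can write
$\Lambda+\epsilon\rho=\lambda+\nu$ with $\epsilon>0$ and $\nu$ of level zero.
By Theorem \ref{diag}, $a^{2\nu}\mu$ can be normalized to a probability
measure $\mu'$. Under $\mu'$ the coordinates are still independent, with
rotation invariant distributions.

Since $|\Lambda-\beta|^2\le|\Lambda|^2$ \cite[Proposition 11.4]{K}, we have
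$\ip{\lambda+\nu}\beta-\frac12|\dot\beta|^2\ge\epsilon\ip\rho\beta>0$ for
$\beta\ne0$. Also $R_\alpha P_v=P_{E_\alpha v}$ for $\alpha>0$. By Lemma
\ref{basic}(b) and induction, $P_v\in L^2(\mu')$.

By Theorem \ref{product}(c) we may regard $P_v$ as a function on the product
space. Rotating the loops $k_1^{(n)}$ and $k_2^{(n)}$ separately multiplies
their parameters by phases. Inserting the two operators $\Pi_J$ in $P_v$
amounts to projecting onto finitely many characters of this torus action. As
$n\to\infty$ these projections converge strongly to the corresponding
projection $Q_J$ for the rotation of all the $\eta_i$ and $\zeta_j$, and
$Q_JP_v\to P_v$ as $J\to\infty$.

Averaging $g^{(n)}$ over conjugation by $\dot T$ affects only the
$\eta_i,\zeta_j$ beyond the $n$th. This operation converges strongly to the
identity. For large $n$, the factors $v_1,v_2$ of $g^{(n)}$ are trivial up to
degree $J$. The averaging then also removes $n_1$ and $n_2$, and so replaces
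$g^{(n)}$ by $e^{\psi_-}de^{\psi_+}=:c_nt_n$.

Thus $\mathsf P_n(t_n)\to Q_JP_v$ in $L^2(\mu')$, where $\mathsf P_n(t)$ is
the expression in the theorem with $t$ in place of $e^\chi$. Here
$\mathsf P_n$ is independent of $t_n$, and it lies in a fixed finite
dimensional space of regular functions of $(\psi_-,d,\psi_+)$. Moreover
$t_n\to e^\chi$ in probability.

The finitely many relevant coefficients of $e^\chi$ have a density on the
real form $\{\psi_-=-\psi_+^*,\ d\in\dot T\}$. So no nonzero element of the
space vanishes at $e^\chi$ with positive probability. By compactness of the
unit sphere and independence, tightness of $\mathsf P_n(t_n)$ implies
tightness of $\|\mathsf P_n\|$. Hence
$\mathsf P_n(t_n)-\mathsf P_n(e^\chi)\to0$ in probability. Since $\mu'$ and
$\mu$ are equivalent, the theorem follows.
\end{proof}

\section{Generalization of Theorem \ref{B}}\label{welding}

\begin{theorem}\label{weld}
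Let $\mu$ be an invariant measure of level $\ell\ge0$. Off a null set,
$m^{-1}g$ is a function of $u$, and $gm^{-1}$ is a function of $l$. Thus the
projection of $\mathbf L\dot G/\dot T$ to the formal flag space
$\mathbf L\dot G/\dot HN^+$ is an isomorphism of measure spaces.
\end{theorem}

\begin{lemma}\label{onesided}
A measurable function which is invariant under the right action of
$L_{fin}\dot K$ is independent of $u$.
\end{lemma}

\begin{proof}
Let $f\ge0$ be bounded and right invariant, with mean one. We must show that
$u$ has the same distribution under $f\mu$ as under $\mu$. The proof of Lemma
\ref{ward} for $\nabla$ applies to $f\mu$. By (\ref{casimir}),
$\E[f\mathcal AF]=0$ for every $F\in C_c^\infty$ on the finite dimensional
group $N^+$ modulo $z^k$, where $x,x'\in C_0$.

Take real parts and use right $\dot T$-invariance. The result is
$\E[f\mathcal BF]=0$, where
$$\mathcal B=\sum_{\alpha>0}R_\alpha\bar R_\alpha+\tfrac18\sum_iV_{H_i}^2+\tfrac12V_\lambda.$$
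Here the real vector field $V_H$ scales a coordinate of weight $\beta$ at rate
$-\ip H\beta$.

The operator $\mathcal B$ generates a diffusion of the form
$u_t=\delta_t(u_0)n_t$. The process $n_t$ is the solution started at $1$, and
$\delta_t$ is the automorphism which multiplies $E_\beta$ by
$\exp(-\frac12\dot\beta(B_t)-\frac t2\ip\lambda\beta)$, for a Brownian motion
$B_t$ in $\dot{\mathfrak h}_{\mathbb R}$. Two solutions driven by the same
noise satisfy $u_t\tilde u_t^{-1}=\delta_t(u_0\tilde u_0^{-1})\to1$, because
$\ip\lambda\beta>0$. So there is at most one stationary distribution.

By Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EK}, a probability measure
which annihilates $\mathcal BF$ for all $F\in C_c^\infty$ is the marginal of
a stationary solution of the martingale problem for $\mathcal B$. This proves
the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weld}]
We first show that $a$ is a function of $u$. Put
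$$\xi=\log a-\E[\log a\mid u].$$
Under right translation by $k\in L_{fin}\dot K$, the new value of $u$, the
increment of $\log a$ and the Radon--Nikodym derivative all depend only on
$u$. So $\xi$ is right invariant. By Lemma \ref{onesided} it is independent
of $u$.

Let $\nu$ lie in a chamber $C$. Let $S_C$ be the sum of the centered terms in
Theorem \ref{diag} with $\tau\in I_{-C}$. The other terms involve only
$\zeta$, which is a function of $u$. Hence $S_C=\xi+U$, where $U$ is a
centered function of $u$. For $\operatorname{Re}w\ge0$,
$$\E\,e^{2w\nu(\xi)}\cdot\E\,e^{2w\nu(U)}=\prod_{\tau\in I_{-C}}\frac{e^{ws_\tau}}{1+ws_\tau},
\qquad s_\tau=\frac{\ip\nu{\dot\tau}}{\ip\lambda\tau}>0.$$
Since $s_\tau=O(1/\deg\tau)$, the product is finite and nonzero, and it is
$\exp O(w\log w)$ for large real $w$. For real $w$ the second factor on the
left is at least $1$.

So $W(w)=\E\,e^{2w\nu(\xi)}$ is finite, nonzero and bounded by
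$\exp O(|w|\log|w|)$ at infinity in the closed right half plane. Using $-C$
gives the same in the left half plane. Thus $W$ is entire, of order at most
one, and without zeros. By Hadamard's theorem $W(w)=e^{cw}$. So $\nu(\xi)$ is
constant, and $\xi=0$.

Let $\mathcal G$ be the completed $\sigma$-field generated by $m$ and $u$. We
have shown that $d$ is $\mathcal G$-measurable. Fix $0\le i\le r$, and
consider the decomposition (\ref{levi}). Put $p=A^*A$ and $y=A_{12}/A_{11}$.
Then $u=\exp(ye_{\alpha_i})u'$, and
$$a^{-\dot\alpha_i}=|A_{11}|^{-2}=(1,y)\,p^{-1}(1,y)^*.$$
The left side is a function of $(y,u')$.

Left translation by $i_{\alpha_i}(SU(2))$ preserves the measure class, fixes
$(p,u')$, and is transitive on $y\in\mathbb P^1$. So the distribution of
$(p,u',y)$ is equivalent to the product of the distribution of $(p,u')$ with
Lebesgue measure. By Fubini's theorem, $(1,y)p^{-1}(1,y)^*$ is a function of
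$u'$ for almost every fixed $y$. Hence $p$ is a function of $u'$. A matrix
$A\in SL(2,\C)$ is determined by $A^*A$ and its first row. It follows that
$t\,i_{\alpha_i}(A)$ and $u'$ are $\mathcal G$-measurable.

For $k\in i_{\alpha_i}(SU(2))$, these two factors determine $m(kg)$, $u(kg)$
and $\sigma_\Lambda(kg)/\sigma_\Lambda(g)$. So $\mathcal G$ is invariant under
left translation by these subgroups, and they generate $L_{fin}\dot K$. By
the cocycle identity,
$$\sigma_\Lambda(kg)/\sigma_\Lambda(g)=\ip{\pi(l)v_\Lambda}{\pi(k)^{-1}v_\Lambda}$$
is $\mathcal G$-measurable for every $k\in L_{fin}\dot K$. The vectors
$\pi(k)^{-1}v_\Lambda$ span $V(\Lambda)$, so $l$ is $\mathcal G$-measurable.

Thus $g$ is a function of $(m,u)$. Left translation by $\dot T$ preserves
$\mu$, translates $m$, and fixes both $u$ and $m^{-1}g$. So $m^{-1}g$ is a
function of $u$. The statement about $l$ is the mirror image.
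\end{proof}

\section{Examples}\label{examples}

\subsection{SU(2)}

Take $C$ to be the positive chamber. Then $\tau_j=j\delta-\dot\alpha$ for
$j\ge1$, and $\tau'_i=i\delta+\dot\alpha$ if we index from $i=0$. So
$\lambda(h_{\tau_j})=\kappa j-1$ and $\lambda(h_{\tau'_i})=\kappa i+1$. The
matrix $\operatorname{diag}(\chi_k,-\chi_k)$ has squared norm $2|\chi_k|^2$.
Theorems \ref{diag}, \ref{product} and \ref{weld} now specialize to Theorems
\ref{A} and \ref{B}.

Here is a check on the constants. Write $u(0)^{-1}u=1+Xz+\cdots$. Then
$$X_{21}=-\bar\zeta_1,\qquad X_{11}=\chi_1+\sum_{j\ge1}\zeta_j\bar\zeta_{j+1}.$$
For $\ell>0$ the product formula gives $\E|X_{21}|^2=1/\ell$ and
$$\E|X_{11}|^2=\frac1{2\kappa}+\sum_{j\ge1}\frac1{(\kappa j-2)(\kappa j+\kappa-2)}
=\frac1{2\kappa}+\frac1{\kappa\ell}=\frac1{2\ell}.$$
This is the ratio required by invariance under conjugation by $SU(2)$.

\subsection{SU(n)}

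Here $\kappa=\ell+n$. The coordinate attached to $k\delta\pm\dot\alpha$, with
$\dot\alpha>0$, has density proportional to
$$(1+|\zeta|^2)^{-1-\kappa k\mp\operatorname{height}(\dot\alpha)}.$$
The traceless diagonal matrix $\chi_k$ has density proportional to
$\exp(-\kappa k\operatorname{tr}\chi_k^*\chi_k)$. For $SU(3)$ at level zero,
with the periodic sequence $\alpha_0,\alpha_1,\alpha_2,\alpha_1,\dots$ of
\cite{PP}, the numbers $\lambda(h_{\tau_j})$ are $1,2,4,2,7,5,10,5,\dots$.

\end{document}
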